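\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks

\title{Uniformly Tight Upper Bounds on the Capacity of the\\ Discrete-Time Poisson Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
A hierarchy of capacity upper bounds is presented for the discrete-time Poisson channel under an average-power constraint $\mu$. Its level zero consists of the bounds of Cheraghchi and Ribeiro, which were the best known outside the limit $\mu\to0$. For every fixed dark current, level $n$ is shown to exceed the capacity by at most $\exp(-cn^{1/3})$ for all large $n$, uniformly in $\mu$. Without dark current, an explicit bound at level two strictly improves the Cheraghchi--Ribeiro bound for every $\mu>0$ and is within $0.005$ nats of the capacity for every $\mu>0$. Finally, the high-power capacity is determined up to $O(\mu^{-3/2})$ for every dark current. Without dark current it equals $\frac12\log\mu+a_0\mu^{-1/2}+O(1/\mu)$ with $0.80<a_0<0.82$, so the earlier bounds already fail to be tight in the second term.
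\end{abstract}

\section{Introduction}\label{sec:intro}

The discrete-time Poisson (DTP) channel maps an input $X\geq0$ to a Poisson random variable with mean $\lambda+X$, where $\lambda\geq0$ is the dark current. It is the basic model of optical communication with a photon-counting receiver~\cite{Sha90}. We study its capacity $C(\lambda,\mu)$ under the average-power constraint $\E[X]\leq\mu$, and write $C(\mu)=C(0,\mu)$.

No formula for this capacity is known. The best upper bounds come from convex duality, applied to one explicit output distribution. They have the correct leading term as $\mu\to\infty$ and, if $\lambda=0$, as $\mu\to0$. This leaves open how far they are from the capacity, and whether a bound of the same kind can be accurate at all powers at once. We answer both questions.

\subsection{Previous work}

Martinez~\cite{Mar07} obtained upper and lower bounds on $C(\mu)$ for all $\mu$. Cheraghchi and Ribeiro~\cite{CR19} improved his upper bound everywhere by means of the digamma distribution of~\cite{Che19}. They later treated $\lambda>0$ by changing the mass of this distribution at zero~\cite{CR21}. Asymptotic results are due to Lapidoth and Moser~\cite{LM09} at high power, and to Lapidoth et al.~\cite{LSVW11} and Wang and Wornell~\cite{WW14} at low power. Sutter et al.~\cite{SSEL15} approximated the capacity numerically when a peak-power constraint is present.

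Much more is known under a peak-power constraint alone. For that problem, Fan, Zou, Gao, Chen, and Wang~\cite[Theorems 1.8 and 1.11]{FZGCW26} proved that the optimal output approaches an explicit reference sequence at a stretched-exponential rate, and expanded the high-peak capacity to all orders. Firdaus, Barletta, and Dytso~\cite{FBD26} proved exponential flatness of the optimal output of the amplitude-constrained Gaussian channel by integrating the optimality conditions against a weight. Section~\ref{sec:shape} is an average-power counterpart of these results. It shares the unnormalized formulation of~\cite{FZGCW26} and the use of weights in~\cite{FBD26}. In our setting the optimal input is unbounded, the reference sequence depends on the power, and the estimate has to hold uniformly over all powers.

\subsection{Our contributions and techniques}

We multiply the first $n+1$ masses of the digamma distribution by free factors. Dual feasibility then says exactly that a polynomial of degree $n$ lies below $xe^xE_1(x)$, where $E_1$ is the exponential integral. Optimizing the factors gives an upper bound $U_n(\lambda,\mu)$, and $U_0$ is the bound of~\cite{CR19,CR21}. Our results are the following.
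\begin{enumerate}
\item For $\lambda=0$, an explicit quadratic polynomial improves the bounds of~\cite{CR19} for every $\mu>0$ (Theorem~\ref{thm:explicit}). The resulting bound is always within $0.005$ nats of $C(\mu)$, and an elementary version is within $0.01$ nats (Theorem~\ref{thm:gap}).
\item For every $\lambda\geq0$ there is $c>0$ such that, for all large $n$,
\[
0\leq U_n(\lambda,\mu)-C(\lambda,\mu)\leq e^{-cn^{1/3}}\qquad\text{simultaneously for all }\mu>0
\]
(Theorem~\ref{thm:converge}).
\item For every $\lambda\geq0$, as $\mu\to\infty$,
\[
C(\lambda,\mu)=\frac12\log\mu+\frac{a_\lambda}{\sqrt\mu}+\Big(\frac16+\frac\lambda2-\frac34a_\lambda^2\Big)\frac1\mu+O(\mu^{-3/2}),
\]
where $a_\lambda$ is given by a convex optimization problem (Theorem~\ref{thm:high}).
\end{enumerate}
The last two results follow from a structural one. After rescaling, the capacity-achieving output differs from the digamma distribution by total mass $O(e^{-cm^{1/3}})$ on the counts $y\geq m$, whatever the power (Theorem~\ref{thm:shape}).

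We do not compute the constants in the second result, and we do not prove that the exponent $1/3$ is optimal. The numerical guarantee in the first result is proved only for $\lambda=0$.

Sections~\ref{sec:notation} and~\ref{sec:known} fix notation and recall the known bounds. The new bounds are derived in Section~\ref{sec:bounds} and compared with the old ones in Section~\ref{sec:comp}. Section~\ref{sec:shape} studies the optimal output, and Section~\ref{sec:tight} deduces the second and third results. Appendix~\ref{app:num} contains the finite computation behind the constant $0.005$.

\section{Notation}\label{sec:notation}

Logarithms are natural, $\psi$ is the digamma function, and $\gamma$ is Euler's constant. We write $u^\pm=\max(\pm u,0)$ and $(y)_k=y(y-1)\cdots(y-k+1)$. Throughout, $s>0$ and $q=e^{-s}$.

We absorb the dark current into the input, so that inputs are intensities $x\geq\lambda$ and the constraint is $\E[x]\leq\mu+\lambda$. The output $Y_x$ has law $W_x(y)=e^{-x}x^y/y!$. A measure $\pi$ on intensities has output $W\pi(y)=\int W_x(y)\,d\pi(x)$, and $I(P)$ is the mutual information of an input distribution $P$. We use $\KL(W_x\|R)=\sum_yW_x(y)\log(W_x(y)/R(y))$ also for unnormalized sequences $R$. Finally, let
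\[
g(x)=e^xE_1(x)=\int_0^\infty\frac{e^{-t}}{x+t}\,dt,\qquad \varphi(x)=xg(x),\qquad\varphi(0)=0.
\]
The function $g$ is convex, while $\varphi$ is increasing, concave, and bounded by $1$.

\section{Previously known bounds and asymptotic results}\label{sec:known}

Define
\[
r(0)=1,\qquad r(y)=\frac{e^{y\psi(y)-y}}{y!}\ \ (y\geq1),\qquad r_s(y)=r(y)q^y,\qquad \bar Z(s)=\sum_{y\geq0}r_s(y).
\]
The digamma distribution is $r_s/\bar Z(s)$. The main bound of~\cite{CR19} is
\begin{equation}\label{eq:CR}
C(\mu)\leq\inf_{s>0}\{\log\bar Z(s)+s\mu\}.
\end{equation}
Its elementary relaxation is
\begin{equation}\label{eq:CRelem}
C(\mu)\leq\log\Big(1+\frac1{\sqrt{2e}}\Big(\frac1{\sqrt{1-q}}-1\Big)\Big)-\mu\log q,\qquad 0<q<1.
\end{equation}
The choice $q=2\mu/(1+2\mu)$ gives the bound of Martinez, and the closed-form bound of~\cite{CR19} uses a better explicit $q(\mu)$. For $\lambda>0$, the bound of~\cite{CR21} is~\eqref{eq:CR} with $r(0)$ replaced by $e^{-\varphi(\lambda)}$ and $\mu$ replaced by $\mu+\lambda$.

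At high power, $C(\lambda,\mu)=\frac12\log\mu+o(1)$~\cite{LM09}. At low power, put $L=\log(1/\mu)$. Then $C(\mu)=\mu(L-\log L+O(1))$, and for small $\mu$
\begin{equation}\label{eq:WW}
C(\mu)\leq\mu+\mu\log L-\log(1-\mu)-\mu\log\Big(1-\frac1L\Big)+\mu\sup_{x>0}\frac{1-e^{-x}}x\log\frac x{\mu L},
\end{equation}
both by~\cite{WW14}. The bound~\eqref{eq:CR} misses the term $-\mu\log L$.

\section{The proposed upper bounds}\label{sec:bounds}

\subsection{The convex duality formulation}

Let
\[
Z_\lambda(s)=\exp\Big(\sup_P\{I(P)-s\E_P[x]\}\Big),
\]
where $P$ ranges over distributions on $[\lambda,\infty)$ with finite mean. The next lemma restates the standard duality theory in terms of $Z_\lambda$.

\begin{lem}\label{lem:dual}
Let $\lambda\geq0$.
\begin{enumerate}
\item For every $\mu>0$ we have $C(\lambda,\mu)=\min_{s>0}\{\log Z_\lambda(s)+s(\mu+\lambda)\}$.
\item If $R$ is positive and $\KL(W_x\|R)\leq sx$ for all $x\geq\lambda$, then $Z_\lambda(s)\leq\sum_yR(y)$.
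\item The supremum defining $Z_\lambda(s)$ is attained. If $P$ attains it, $\pi=Z_\lambda(s)P$, and $Q=W\pi$, then $Q$ is positive and $\KL(W_x\|Q)\leq sx$ for all $x\geq\lambda$, with equality on $\supp(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $C(\lambda,\cdot)$ is concave, continuous on $[0,\infty)$, unbounded, and $O(\log\mu)$ at infinity. Its supergradients are therefore positive, which gives the first claim. The second follows from $I(P)\leq\int\KL(W_x\|R')\,dP$ with $R'=R/\sum_yR(y)$.

For the third, $C(\lambda,\mu)-s\mu$ has a maximum over $\mu\geq0$, and capacity-achieving inputs exist~\cite[Appendix A]{CR19}. Hence a maximizer $P$ exists. It is not the point mass at $0$, because $C(\mu)/\mu\to\infty$ as $\mu\to0$. So $WP$ is positive, and $\KL(W_x\|WP)$ is finite and continuous in $x$. The derivative of $I$ at $P$ towards the point mass at $x$ is $\KL(W_x\|WP)-I(P)$~\cite[Appendix B]{CR19}. Thus $\KL(W_x\|WP)-sx\leq\log Z_\lambda(s)$. Integration against $P$ and continuity give equality on the support.
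\end{proof}

\subsection{The digamma distribution}

The identity behind~\eqref{eq:CR}, proved in~\cite{Che19,CR19}, is
\begin{equation}\label{eq:digamma}
\KL(W_x\|r_s)=sx-e^{-x}\varphi(x),\qquad x\geq0.
\end{equation}
We need two more facts about $r$. The first refines the comparison in~\cite{Che19} with the negative binomial weights
\[
N(y)=\frac{\Gamma(y+1/2)}{\sqrt{2\pi e}\;y!},\qquad\sum_{y\geq0}N(y)q^y=\frac1{\sqrt{2e(1-q)}}.
\]

\begin{lem}\label{lem:NB}
For $y\geq1$ we have $\frac1{24y}-\frac1{144y^3}\leq\log\frac{N(y)}{r(y)}\leq\frac1{24y}$.
\end{lem}
\begin{proof}
Let $b(t)=t/(2\sinh(t/2))$. From $\psi'(y+1)=\int_0^\infty te^{-yt}/(e^t-1)\,dt$ and one integration by parts,
\begin{equation}\label{eq:second}
\frac{d^2}{dy^2}\big(y\psi(y+1)\big)=\int_0^\infty e^{-yt}b(t)^2\,dt.
\end{equation}
Also $\psi'(y+1/2)=\int_0^\infty e^{-yt}b(t)\,dt$ and $y\psi(y)=y\psi(y+1)-1$. By Stirling's formula, $\log(N/r)$ tends to zero at infinity. Integrating twice therefore gives
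\[
\log\frac{N(y)}{r(y)}=\int_0^\infty e^{-yt}\,\frac{b(t)(1-b(t))}{t^2}\,dt.
\]
With $a=t^2/24$, the power series of $\sinh$ shows that $1-a\leq b\leq1/(1+a)$. Hence $a-2a^2\leq b(1-b)\leq a$, and the claim follows.
\end{proof}

The second fact is that $r_s$ is itself the output of a measure. For a measure $\nu$ on $[0,\infty)$, define $\nu^{[q]}$ by $\int F\,d\nu^{[q]}=\int F(qx)e^{qx}\,d\nu(x)$. Then
\begin{equation}\label{eq:tilt}
W\nu^{[q]}(y)=\frac{q^y}{y!}\int x^y\,d\nu(x).
\end{equation}
The Mittag--Leffler source of~\cite{FZGCW26} plays the same role as the measure below, and we make no claim of priority for this lemma.

\begin{lem}\label{lem:mixture}
There is a probability measure $\nu_*$ on $[0,\infty)$ with $\int x^y\,d\nu_*=y!\,r(y)$ for all $y\geq0$. In particular, $\pi_s:=\nu_*^{[q]}$ satisfies $W\pi_s=r_s$.
\end{lem}
\begin{proof}
By~\eqref{eq:second}, for $y\geq0$,
\[
y\psi(y+1)-y=-(1+\gamma)y+\int_0^\infty(e^{-yt}-1+yt)\frac{b(t)^2}{t^2}\,dt.
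\]
The measure $b(t)^2t^{-2}dt$ integrates $\min(t,t^2)$. By the L\'evy--Khintchine formula, the right-hand side is $\log\E[e^{yV}]$ for an infinitely divisible real random variable $V$ with no positive jumps. Let $\nu_*$ be the law of the variable that equals $e^V$ with probability $1/e$ and $0$ otherwise. For $y\geq1$, its $y$-th moment is $e^{y\psi(y+1)-y-1}=y!\,r(y)$.
\end{proof}

\subsection{A hierarchy of capacity upper bounds}

Let $\HH_n(\lambda)$ be the set of real sequences $h$ that vanish for $y>n$ and satisfy
\begin{equation}\label{eq:minorant}
\sum_{y=0}^nh(y)\frac{x^y}{y!}\leq\varphi(x)\qquad\text{for all }x\geq\lambda.
\end{equation}
Equivalently, $\E[h(Y_x)]\leq e^{-x}\varphi(x)$ for $x\geq\lambda$. For such $h$, identity~\eqref{eq:digamma} gives $\KL(W_x\|r_se^{-h})\leq sx$. Lemma~\ref{lem:dual} now yields the following.

\begin{thm}\label{thm:hierarchy}
For every $h\in\HH_n(\lambda)$ we have $Z_\lambda(s)\leq\sum_yr_s(y)e^{-h(y)}$. Consequently,
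\[
C(\lambda,\mu)\leq U_n(\lambda,\mu):=\inf_{s>0,\ h\in\HH_n(\lambda)}\Big\{\log\sum_{y\geq0}r_s(y)e^{-h(y)}+s(\mu+\lambda)\Big\}.
\]
\end{thm}

This is a convex program in $n+2$ variables. For $n=0$ the best choice is $h(0)=\varphi(\lambda)$, which recovers~\eqref{eq:CR} and the bound of~\cite{CR21}.

Explicit members of $\HH_{2k}(\lambda)$ come from Hermite interpolation, as in the classical Chebyshev--Markov inequalities~\cite{KS66}. Choose any $z_1,\dots,z_k>0$ and put $\Omega(x)=(x-\lambda)\prod_i(x-z_i)^2$. Then
\[
H(x)=\int_0^\infty e^{-t}\Big(1-\frac t{t+x}\Big(1-\frac{\Omega(x)}{\Omega(-t)}\Big)\Big)dt
\]
is a polynomial of degree at most $2k$, and
\[
\varphi(x)-H(x)=\Omega(x)\int_0^\infty\frac{te^{-t}}{(t+x)|\Omega(-t)|}\,dt\geq0\qquad(x\geq\lambda).
\]
Thus every choice of nodes gives a valid bound, with no inequality left to check.

\subsection{Elementary bounds}

Take $\lambda=0$ and a single node $z>0$. Then $H(x)=x(g(z)+g'(z)(x-z))$, and~\eqref{eq:minorant} is just the convexity of $g$. Since $g'(z)=g(z)-1/z$, the masses $r(1)$ and $r(2)$ are replaced by
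\[
R_1(z)=\exp\big(-2-\gamma+(z-1)g(z)\big),\qquad R_2(z)=\tfrac12\exp\big(-2\gamma+2/z-2g(z)\big).
\]
Define
\begin{align*}
B_z(q)&=1+R_1(z)q+R_2(z)q^2+\sum_{y\geq3}r(y)q^y,\\
\tilde B_z(q)&=1+R_1(z)q+R_2(z)q^2+\frac1{\sqrt{2e}}\Big(\frac1{\sqrt{1-q}}-1-\frac q2-\frac{3q^2}8\Big).
\end{align*}
By Lemma~\ref{lem:NB}, $B_z\leq\tilde B_z$.

\begin{thm}\label{thm:explicit}
For all $\mu>0$ we have $C(\mu)\leq U(\mu)\leq\tilde U(\mu)$, where
\[
U(\mu)=\inf_{q\in(0,1),\,z>0}\{\log B_z(q)-\mu\log q\},\qquad\tilde U(\mu)=\inf_{q\in(0,1),\,z>0}\{\log\tilde B_z(q)-\mu\log q\}.
\]
The bound $U(\mu)$ is strictly smaller than~\eqref{eq:CR}. Moreover, for every $q\in(0,1)$,
\begin{equation}\label{eq:closed}
C(\mu)\leq\log\Big(1+\frac1{\sqrt{2e}}\Big(\frac1{\sqrt{1-q}}-1\Big)-0.105q+0.048q^2\Big)-\mu\log q,
\end{equation}
which is strictly smaller than~\eqref{eq:CRelem}.
\end{thm}
\begin{proof}
The first claim is Theorem~\ref{thm:hierarchy}. For the others take $z=2$, for which $R_1=0.10905\ldots$ and $R_2=0.20799\ldots$. We have $r(1)=0.20654\ldots$ and $r(2)=0.15761\ldots$, so $\bar Z(s)-B_2(q)\geq0.097q-0.051q^2>0$. The infimum in~\eqref{eq:CR} is attained, so the improvement is strict. Finally, $N(1)-R_1>0.105$ and $R_2-N(2)<0.048$, which gives~\eqref{eq:closed}.
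\end{proof}

\subsection{The distance to capacity}

We measure the loss in the digamma bound by
\[
\Lambda_\lambda(s)=\bar Z(s)-Z_\lambda(s).
\]
Theorem~\ref{thm:hierarchy} bounds $\Lambda_\lambda$ from below. The next lemma bounds $\Lambda_0$ from above, and a single measure $\nu$ serves for all $q$. Let $d(a,b)=a\log(a/b)-a+b\geq0$.

\begin{lem}\label{lem:primal}
Let $\nu$ be a probability measure on $[0,\infty)$ such that $M(y)=\int x^y\,d\nu/y!$ is bounded. Then
\[
\Lambda_0(s)\leq\int\varphi(qx)\,d\nu(x)+\sum_{y\geq1}d(M(y),r(y))\,q^y.
\]
\end{lem}
\begin{proof}
Let $\pi=\nu^{[q]}$ and $Q=W\pi$, so that $Q(y)=M(y)q^y$ by~\eqref{eq:tilt}. Let $t$ be the mass of $\pi$, and put $P=\pi/t$. Since $e^a\geq t(1+a-\log t)$,
\[
Z_0(s)\geq t\big(1+I(P)-s\E_P[x]-\log t\big)=\int\big(1+\KL(W_x\|Q)-sx\big)\,d\pi.
\]
By~\eqref{eq:digamma}, the right-hand side equals
\[
\sum_yQ(y)-\int e^{-x}\varphi(x)\,d\pi-\sum_yQ(y)\log\frac{Q(y)}{r_s(y)}=\bar Z(s)-\int\varphi(qx)\,d\nu-\sum_yd(Q(y),r_s(y)).
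\]
The term $y=0$ vanishes because $M(0)=r(0)=1$.
\end{proof}

Appendix~\ref{app:num} applies this lemma to two explicit measures and obtains the following.

\begin{lem}\label{lem:num}
For every $q\in(0,1)$ there is $z\in\{1,\frac32,2,3\}$ with $B_z(q)\leq1.005\,Z_0(s)$. Moreover, $0.054\leq\Lambda_0(s)\leq0.0602$ for all sufficiently small $s$.
\end{lem}

\begin{thm}\label{thm:gap}
For every $\mu>0$,
\[
U(\mu)-0.005<C(\mu)\leq U(\mu),\qquad\tilde U(\mu)-0.01<C(\mu)\leq\tilde U(\mu).
\]
\end{thm}
\begin{proof}
Choose $s$ with $C(\mu)=\log Z_0(s)+s\mu$, and then $z$ as in Lemma~\ref{lem:num}. This gives $U(\mu)\leq C(\mu)+\log1.005$.

For the second claim it suffices to show that $\tilde B_z\leq1.005B_z$. By Lemma~\ref{lem:NB}, $N(y)\leq1.005\,r(y)$ for $y\geq9$. Direct evaluation gives $\sum_{y=3}^8(N(y)-1.005\,r(y))^+<0.003$, and this is absorbed by the constant term $1$ of $B_z$.
\end{proof}

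\section{Comparison with previously known upper bounds}\label{sec:comp}

Table~\ref{tab:comp} compares the new elementary bound with both bounds of~\cite{CR19}. The improvement over~\eqref{eq:CR} is about $14\%$ at $\mu=0.05$ and exceeds $0.03$ nats at $\mu=0.5$ and $\mu=1$. By Theorem~\ref{thm:gap}, no upper bound can improve on $U(\mu)$ by $0.005$ nats at any power.

\begin{table}[ht]
\centering
\caption{Upper bounds on $C(\mu)$ in nats. The first two rows of bounds are taken from~\cite{CR19}. The third is evaluated at the listed $(q,z)$ and rounded up.}\label{tab:comp}
\medskip
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$\mu$&0.05&0.1&0.2&0.5&1&5&10\\\hline
Closed form of~\cite{CR19}&0.1296&0.2010&0.2994&0.4753&0.6437&1.1492&1.4093\\
Bound~\eqref{eq:CR}&0.1280&0.1983&0.2951&0.4689&0.6367&1.1407&1.4005\\
$\log\tilde B_z(q)-\mu\log q$&0.110&0.174&0.266&0.437&0.606&1.120&1.384\\\hline
$q$&0.22&0.33&0.46&0.65&0.77&0.93&0.96\\
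$z$&1.5&1.5&2&2&2.5&3&3\\\hline
\end{tabular}
\end{table}

The new bound also improves on~\eqref{eq:WW} as $\mu\to0$. As $z\to0$ we have $g(z)=-\gamma-\log z+O(z\log(1/z))$, so $R_1(z)\sim e^{-2}z$ and $R_2(z)=O(z^2e^{2/z})$. Take $z=2/(L-\log L)$ and $q=\mu/R_1(z)$. Then $\tilde B_z(q)=1+\mu+O(\mu/L)$, and hence
\[
\tilde U(\mu)\leq\mu\big(L-\log L+\log2-1+o(1)\big).
\]
Putting $x=2/L$ in~\eqref{eq:WW} shows that its right-hand side is at least $\mu(L-\log L+\log2+1-o(1))$.

\section{The shape of capacity-achieving output distributions}\label{sec:shape}

Fix $\lambda\geq0$. For $s>0$, let $\pi$ and $Q$ be as in part 3 of Lemma~\ref{lem:dual}. By part 1, every capacity-achieving output distribution has the form $Q/Z_\lambda(s)$ for some $s$. Put
\[
\delta=Q-r_s,\qquad u=\log(Q/r_s).
\]
From now on $K$ and $c$ are positive constants that depend only on $\lambda$ and may change from line to line. We write $a\asymp b$ if $cb\leq a\leq Kb$. By Lemma~\ref{lem:NB}, $r(y)\asymp(1+y)^{-1/2}$. By~\eqref{eq:digamma}, the optimality conditions read
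\begin{equation}\label{eq:KKT}
\Delta(x):=e^{-x}\varphi(x)+\E[u(Y_x)]\geq0\quad\text{for }x\geq\lambda,\qquad\Delta=0\quad\text{on }\supp(\pi).
\end{equation}
We begin with pointwise bounds.

\begin{lem}\label{lem:apriori}
For all $s>0$ and $y\geq0$,
\[
Q(y)\leq\frac K{\sqrt{1+y}}\exp\Big(-\frac{sy}{1+2s}\Big),\qquad|u(y)|\leq K\big(1+s^2(1+y)\big).
\]
\end{lem}
\begin{proof}
For real $t\geq0$ let $\ell(t)=\log\int\xi^te^{-\xi}\,d\pi(\xi)$, with $0^0=1$. By H\"older's inequality $\ell$ is convex, and $\ell(y)=\log(y!\,Q(y))$ at integers. For $x\in\supp(\pi)$, Jensen's inequality and the equality $\KL(W_x\|Q)=sx$ give
\[
\ell(x)\leq\E[\ell(Y_x)]=x\log x-x-sx.
\]
That is, $\int(\xi/x)^xe^{x-\xi}\,d\pi(\xi)\leq e^{-sx}$, where the integrand is $e^{-\xi}$ if $x=0$. The integrand is at least $1/e$ for $x\leq\xi\leq x+\max(1,\sqrt x)$. Applying this to the smallest support point of an interval shows that
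\[
\pi\big([t,t+\max(1,\sqrt t)]\big)\leq e^{1-st}\qquad(t\geq0).
\]
Hence $\pi([j^2,(j+1)^2])\leq3e^{1-sj^2}$ for every integer $j\geq0$.

Next, $x-y+y\log(y/x)\geq(\sqrt x-\sqrt y)^2$, so Stirling's formula gives $W_x(y)\leq K(1+y)^{-1/2}e^{-(\sqrt x-\sqrt y)^2}$. If $\sqrt x\in[j,j+1]$, then $(\sqrt x-\sqrt y)^2\geq\frac12(j-\sqrt y)^2-1$. Therefore
\[
Q(y)\leq\frac K{\sqrt{1+y}}\sum_{j\geq0}e^{-sj^2-(j-\sqrt y)^2/2}.
\]
Completing the square proves the first bound. It follows that $u(y)\leq K+2s^2y$.

Combining this with~\eqref{eq:KKT}, we get $\E[u^-(Y_x)]\leq K(1+s^2x)$ for $x\geq\lambda$. The choice $x=\lambda+1$ gives the required lower bound on $u(y)$ for $y\leq\lambda+1$.

For larger $y$ take $x=y$. Since $\Pr[y\leq Y_y\leq y+\sqrt y]\geq c$, some integer $y'\in[y,y+\sqrt y]$ has $u(y')\geq-K(1+s^2y)$. Let $y''=y+2\lceil\sqrt y\rceil$, and write $y'=\theta y+(1-\theta)y''$ with $\theta\geq1/2$. At positive integers,
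\[
\ell(t)=u(t)+t\log t-t-st+O(1)
\]
with an absolute error term. On $[y,y'']$, the function $t\log t$ is within $K$ of its chord. Convexity of $\ell$ thus gives $u(y')\leq\theta u(y)+(1-\theta)u(y'')+K$. The upper bound on $u(y'')$ now yields $u(y)\geq-K(1+s^2y)$.
\end{proof}

Multiplying the input by $x^k$ shifts the output by $k$ places. This turns~\eqref{eq:KKT} into an upper bound on a correlation at lag $k$.

\begin{lem}\label{lem:corr}
For $s\leq1$ and every integer $k\geq1$,
\[
\sum_{y\geq0}u(y)\,(y+k)_k\,\delta(y+k)\leq(Kk)^k.
\]
\end{lem}
\begin{proof}
Since $x^kW_x(y)=(y+k)_kW_x(y+k)$ and $W\pi_s=r_s$, the sum equals
\[
\int x^k\E[u(Y_x)]\,d(\pi-\pi_s)=\int x^k\Delta\,d(\pi-\pi_s)-\int x^ke^{-x}\varphi\,d(\pi-\pi_s).
\]
Everything converges absolutely by Lemma~\ref{lem:apriori}. By~\eqref{eq:KKT}, $\int x^k\Delta\,d\pi=0$, and $\Delta\geq0$ on $[\lambda,\infty)$. On $[0,\lambda)$ we have $|\Delta|\leq K$, and $\pi_s$ has mass at most $e^\lambda$ there. So the first integral on the right is at most $K^k$. The remaining term is at most $\int x^ke^{-x}\,d\pi_s=k!\,r_s(k)\leq k!$.
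\end{proof}

A sequence that is not positively correlated with its shift must oscillate. On the other hand, outputs of the Poisson channel have very little high-frequency content. Playing these two facts against each other gives the main result of this section.

\begin{thm}\label{thm:shape}
For all $s>0$ and $m\geq0$,
\[
\sum_{y\geq m}|Q(y)-r_s(y)|\leq Ke^{-cm^{1/3}}.
\]
\end{thm}
\begin{proof}
Let $k=2j\geq2$ be even, and assume for now that $s\leq1/(6k^2)$. No constant below depends on $k$. Lemma~\ref{lem:apriori} gives $Q(y)+r_s(y)\leq Ke^{-3sy/4}$. Define
\[
w(y)=(y)_{j+1}\,y^{-3/4}e^{sy/2},\qquad f(y)=w(y)\delta(y)\qquad(y\geq1),
\]
and put $f(y)=0$ for $y\leq0$. Let $\|\cdot\|$ be the norm of $\ell^2(\mathbb Z)$, so that $\|f\|<\infty$. For $y\geq k^2$,
\[
w(y+k)\asymp w(y)\asymp y^{k/2+1/4}e^{sy/2},\qquad(y+k)_k\asymp y^k.
\]

\emph{Step 1: $f$ oscillates.} Let $J$ be the set of integers in $[k^2,s^{-2}]$. On $J$ we have $|u|\leq K$ by Lemma~\ref{lem:apriori}. Hence $u(y)$ equals $\delta(y)/r_s(y)$ times a factor $\asymp1$, and $1/r_s(y)\asymp\sqrt y\,e^{sy}$. It follows that
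\[
u(y)(y+k)_k\,\delta(y+k)=a(y)f(y)f(y+k),\qquad a(y)\asymp1\qquad(y\in J).
\]

The indices outside $J$ contribute at most $(Kk)^{2k}$ in absolute value, both to the sum in Lemma~\ref{lem:corr} and to $\|f\|^2$. Indeed, for $y<k^2$ each term is at most $K(2k^2)^{k+1}$. For $y>s^{-2}$ we have $sy>\sqrt y$, so each term is at most $K(2y)^{k+1}e^{-\sqrt y/2}$, and these sum to at most $(Kk)^{2k}$.

Now write $f(y+k)=f(y)+(f(y+k)-f(y))$ in Lemma~\ref{lem:corr} and apply the Cauchy--Schwarz inequality. We obtain a constant $A\geq1$, depending only on $\lambda$, such that
\begin{equation}\label{eq:osc}
\|f\|^2\leq A\,\|f\|\,\|f(\cdot+k)-f\|+(Kk)^{2k}.
\end{equation}

\emph{Step 2: $f$ has little high-frequency content.} Put $\theta_0=1/(2Ak)$ and $\eta=\theta_0^2/4$. Assume further that $s\leq\eta$. Let $\hat f(\theta)=\sum_yf(y)e^{i\theta y}$, and write $\zeta=e^{s/2-t+i\theta}$. We use the identities
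\[
y^{-3/4}=\frac1{\Gamma(3/4)}\int_0^\infty t^{-1/4}e^{-ty}\,dt,\qquad\sum_y(y)_{j+1}\zeta^yW_x(y)=(\zeta x)^{j+1}e^{x(\zeta-1)}.
\]
Fubini's theorem applies because $Q+r_s\leq Ke^{-3sy/4}$, and it gives
\[
\hat f(\theta)=\frac1{\Gamma(3/4)}\int_0^\infty t^{-1/4}\zeta^{j+1}\int x^{j+1}e^{x(\zeta-1)}\,d(\pi-\pi_s)(x)\,dt.
\]
Let $|\theta|$ lie between $\theta_0$ and a half period. Then
\[
\operatorname{Re}\zeta\leq e^{s/2}\cos\theta_0\leq e^{\eta/2-2\eta}\leq1-\eta.
\]
Moreover $|\zeta|^{j+1}\leq Ke^{-t}$, $\ x^{j+1}e^{-\eta x/2}\leq(2(j+1)/\eta)^{j+1}$, and
\[
\int e^{-\eta x/2}\,d(\pi+\pi_s)=\sum_y(1-\eta/2)^y(Q(y)+r_s(y))\leq K/\eta.
\]
Since $\eta\asymp k^{-2}$, we conclude that $|\hat f(\theta)|\leq(Kk)^{3k/2}$ for all such $\theta$.

\emph{Step 3: conclusion.} For $|\theta|\leq\theta_0$ we have $|e^{ik\theta}-1|\leq1/(2A)$. Parseval's identity therefore gives
\[
\|f(\cdot+k)-f\|\leq\frac{\|f\|}{2A}+(Kk)^{3k/2}.
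\]
Together with~\eqref{eq:osc}, this implies $\|f\|\leq(Kk)^{3k/2}$. By the Cauchy--Schwarz inequality, there is a constant $K_1\geq1$ such that
\begin{equation}\label{eq:tail}
\sum_{y\geq m}|\delta(y)|\leq\|f\|\Big(\sum_{y\geq m}w(y)^{-2}\Big)^{1/2}\leq m^{1/4}\Big(\frac{K_1k^3}m\Big)^{k/2}
\end{equation}
whenever $m\geq k^2$ and $s\leq1/(16A^2k^2)$.

Given a large $m$, let $k$ be the largest even integer with $K_1k^3\leq m/e^2$, so that $k\asymp m^{1/3}$. If $s\leq1/(16A^2k^2)$, then~\eqref{eq:tail} is at most $m^{1/4}e^{-k}$. Otherwise $s/(1+2s)\geq cm^{-2/3}$, and Lemma~\ref{lem:apriori} directly gives
\[
\sum_{y\geq m}(Q(y)+r_s(y))\leq Km^{2/3}e^{-cm^{1/3}}.
\]
This proves the theorem for large $m$. The remaining values of $m$ follow from $|\delta|\leq K$.
\end{proof}

\section{Tightness of the proposed upper bounds}\label{sec:tight}

\subsection{Uniform convergence to the capacity}

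The sequence $-u$ satisfies the feasibility condition by~\eqref{eq:KKT}, but it is not finitely supported. Theorem~\ref{thm:shape} lets us truncate it at small cost.

\begin{lem}\label{lem:trunc}
For all $n\geq K$ and $0<s\leq n$ there is $h\in\HH_n(\lambda)$ with $\max_y|h(y)|\leq Kn^3$ and
\[
\sum_yr_s(y)e^{-h(y)}\leq Z_\lambda(s)+Ke^{-cn^{1/3}}.
\]
\end{lem}
\begin{proof}
Let $m=\lfloor n/4\rfloor$ and $\varepsilon=e^{-m/10}$. Put $h(y)=-u(y)$ for $y\leq m$, $\ h(y)=-u^+(y)$ for $m<y\leq4m$, and $h(y)=0$ for $y>4m$. Then decrease $h(2m)$ by $\varepsilon$. Lemma~\ref{lem:apriori} gives $|u(y)|\leq Kn^2(1+y)$, and hence the bound on $|h|$.

Suppose that $\lambda\leq x\leq2m$. For $y>4m$,
\[
W_x(y)\leq W_x(2m)\prod_{i=2m+1}^y\frac{2m}i\leq(2/3)^{y-3m}W_x(2m).
\]
For large $n$, it follows from this and~\eqref{eq:KKT} that
\[
\E[h(Y_x)]\leq-\E[u(Y_x)]+\sum_{y>4m}u^+(y)W_x(y)-\varepsilon W_x(2m)\leq e^{-x}\varphi(x).
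\]
Suppose instead that $x\geq2m$. For $y\leq m$,
\[
W_x(y)\leq W_x(2m)\prod_{i=y+1}^{2m}\frac i{2m}\leq(3/4)^{\lfloor m/2\rfloor}W_x(2m).
\]
For large $n$, this gives $\E[h(Y_x)]\leq\sum_{y\leq m}|u(y)|W_x(y)-\varepsilon W_x(2m)\leq0$. Thus $h\in\HH_n(\lambda)$.

Finally, $r_se^{-h}=Q$ for $y\leq m$. For $y>m$ we have $r_se^{-h}\leq\max(Q,r_s)$, apart from a factor $e^\varepsilon$ at $y=2m$. The sum is therefore at most $Z_\lambda(s)+\sum_{y>m}|\delta(y)|+K\varepsilon$, and Theorem~\ref{thm:shape} applies.
\end{proof}

\begin{thm}\label{thm:converge}
For every $\lambda\geq0$ there are $c>0$ and $n_0$ such that, for all $n\geq n_0$ and all $\mu>0$,
\[
C(\lambda,\mu)\leq U_n(\lambda,\mu)\leq C(\lambda,\mu)+e^{-cn^{1/3}}.
\]
\end{thm}
\begin{proof}
Let $c_1$ be the constant in the exponent of Lemma~\ref{lem:trunc}, and put $S=c_1n^{1/3}/(2\lambda+2)$. For large $n$ we have $1\leq S\leq n$. A constant input shows that $Z_\lambda(s)\geq e^{-s\lambda}$. Lemma~\ref{lem:trunc} then gives
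\begin{equation}\label{eq:UnS}
U_n(\lambda,\mu)\leq\log Z_\lambda(s)+s(\mu+\lambda)+Ke^{-c_1n^{1/3}/2}\qquad\text{for all }s\leq S.
\end{equation}
Choose $s$ with $C(\lambda,\mu)=\log Z_\lambda(s)+s(\mu+\lambda)$. If $s\leq S$, we are done.

If $s>S$, then $C(\lambda,\mu)\geq s\mu\geq S\mu$. Adding dark current cannot increase mutual information, so
\[
\log Z_\lambda(S)+S\lambda\leq\log Z_0(S)\leq\log\bar Z(S)\leq Ke^{-S}.
\]
Applying~\eqref{eq:UnS} at $S$ gives $U_n(\lambda,\mu)\leq C(\lambda,\mu)+Ke^{-S}+Ke^{-c_1n^{1/3}/2}$. The factors $K$ are absorbed by decreasing $c$ and increasing $n_0$.
\end{proof}

\subsection{The capacity at high power}

Define
\[
\kappa=\sum_{y\geq0}(r(y)-N(y)),\qquad\Lambda^*_\lambda=\sup_n\sup_{h\in\HH_n(\lambda)}\sum_yr(y)\big(1-e^{-h(y)}\big),\qquad a_\lambda=\sqrt e\,(\kappa-\Lambda_\lambda^*).
\]

\begin{thm}\label{thm:high}
For every $\lambda\geq0$ the constant $a_\lambda$ is finite, and as $\mu\to\infty$,
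\[
C(\lambda,\mu)=\frac12\log\mu+\frac{a_\lambda}{\sqrt\mu}+\Big(\frac16+\frac\lambda2-\frac34a_\lambda^2\Big)\frac1\mu+O(\mu^{-3/2}).
\]
Moreover, $0.80<a_0<0.82$.
\end{thm}
\begin{proof}
The function $\log Z_\lambda$ is convex, and $-\sum_yyQ(y)/Z_\lambda(s)$ is a subgradient at $s$. So $\Lambda_\lambda$ is locally Lipschitz, with $\Lambda_\lambda'(s)=\sum_yy\,\delta(y)$ almost everywhere. By Theorem~\ref{thm:shape}, this derivative is bounded uniformly in $s$. Hence $\Lambda_\lambda(s)=\Lambda_\lambda(0^+)+O(s)$ with a finite limit $\Lambda_\lambda(0^+)$.

Theorem~\ref{thm:hierarchy} gives $\Lambda_\lambda(s)\geq\sum_yr_s(y)(1-e^{-h(y)})$ for each $h\in\HH_n(\lambda)$, so $\Lambda_\lambda(0^+)\geq\Lambda^*_\lambda$. Conversely, the sequence $h$ of Lemma~\ref{lem:trunc} is bounded independently of $s$, and so
\[
\Lambda_\lambda^*\geq\Lambda_\lambda(s)-Ke^{-cn^{1/3}}-O_n(s).
\]
Letting $s\to0$ and then $n\to\infty$ shows that $\Lambda_\lambda(0^+)=\Lambda_\lambda^*$.

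By Lemma~\ref{lem:NB}, $N(y)-r(y)=y^{-3/2}/(24\sqrt{2\pi e})+O(y^{-5/2})$. Also $\sum_{y\geq1}y^{-3/2}(1-e^{-sy})=2\sqrt{\pi s}+O(s)$. Therefore
\[
\bar Z(s)=\frac1{\sqrt{2e(1-e^{-s})}}+\kappa+\sum_{y\geq1}(N(y)-r(y))(1-e^{-sy})=\frac{1+s/3}{\sqrt{2es}}+\kappa+O(s).
\]
Subtracting $\Lambda_\lambda(s)$ and taking logarithms,
\[
\log Z_\lambda(s)=-\tfrac12\log(2es)+a_\lambda\sqrt{2s}+(\tfrac13-a_\lambda^2)s+O(s^{3/2}).
\]
Put $\bar\mu=\mu+\lambda$ and $s=\tau/(2\bar\mu)$. Uniformly for $\tau\in[1/2,2]$,
\[
\log Z_\lambda(s)+s\bar\mu=\frac12\log\bar\mu+\frac{\tau-1-\log\tau}2+a_\lambda\sqrt{\frac\tau{\bar\mu}}+\Big(\frac13-a_\lambda^2\Big)\frac\tau{2\bar\mu}+O(\bar\mu^{-3/2}).
\]
The left-hand side is convex in $\tau$, so for large $\mu$ its global minimum lies in this interval. The explicit terms are minimized at $\tau=1-a_\lambda\bar\mu^{-1/2}+O(1/\bar\mu)$. By Lemma~\ref{lem:dual},
\[
C(\lambda,\mu)=\tfrac12\log\bar\mu+a_\lambda\bar\mu^{-1/2}+(\tfrac16-\tfrac34a_\lambda^2)\bar\mu^{-1}+O(\bar\mu^{-3/2}),
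\]
which is the stated expansion.

It remains to locate $a_0$. For $y\geq1$, Lemma~\ref{lem:NB} gives
\[
\frac1{24y}-\frac1{1152y^2}-\frac1{144y^3}\leq1-\frac{r(y)}{N(y)}\leq\frac1{24y}.
\]
We have $\sum_{y\geq1}N(y)/y=2\log2/\sqrt{2e}$ and $N(y)<0.2145$ for $y\geq1$. Hence $\sum_{y\geq1}(N(y)-r(y))$ lies in $[0.0226,0.0248]$, and $\kappa\in[0.5463,0.5486]$. Lemma~\ref{lem:num} gives $\Lambda_0^*\in[0.054,0.0602]$. So $0.80<a_0<0.82$.
\end{proof}

The same calculation shows that the coefficient of $\mu^{-1/2}$ in~\eqref{eq:CR} is $\sqrt e\,\kappa=0.90\ldots$. In the bound of Martinez it is $\sqrt e-1/\sqrt2=0.94\ldots$. Neither bound is tight at this order.

\appendix

\section{Proof of Lemma~\ref{lem:num}}\label{app:num}

We use Lemma~\ref{lem:primal} with two measures. Each has an atom of mass $p$ at a point $\xi>0$, and an atom at $0$ that brings the total mass to one.
\begin{itemize}
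\item Measure I, used for $q\leq1/2$, has $p=0.028$ and $\xi=3.5$. Here $M(y)=p\xi^y/y!$ for $y\geq1$. We set $\rho=0$.
\item Measure II, used for $q\geq1/2$, has $p=0.044$ and $\xi=2.6$. It also has density $e^{-x}/\sqrt{2\pi ex}$ on $[5,\infty)$, of total mass less than $\rho=0.00068$. Here, for $y\geq1$,
\[
M(y)=p\frac{\xi^y}{y!}+N(y)\frac{\Gamma(y+1/2,5)}{\Gamma(y+1/2)},
\]
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.
\end{itemize}
Direct evaluation gives $d(M(y),r(y))\leq d_y$ with the following values.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|}
\hline
$y$&1&2&3&4&5&6&7&8&9&10\\\hline
$10^5d_y$, measure I&3549&60&1504&1296&145&346&2084&4191&5750&6555\\
$10^5d_y$, measure II&2228&4&174&33&13&55&44&18&5&1\\\hline
\end{tabular}
\end{center}

In both cases the terms with $y\geq11$ contribute less than $10^{-4}$. For measure I we have $M(y)\leq r(y)$ in this range, so $d(M(y),r(y))\leq r(y)<0.073$, and $\sum_{y\geq11}q^y\leq2^{-10}$.

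For measure II, consider $1-\Gamma(y+1/2,5)/\Gamma(y+1/2)$ and $p\xi^y/(y!\,N(y))$. Both are below $0.01$ at $y=11$, and both at least halve at each further step. Thus $|M(y)/N(y)-1|\leq0.01\cdot2^{11-y}$. Using $d(a,b)\leq(a-b)^2/b$ and Lemma~\ref{lem:NB}, the contribution is at most
\[
\frac{N(11)}{0.99}\sum_{y\geq11}\Big(\frac2{576y^2}+2\cdot10^{-4}\cdot4^{11-y}\Big)<10^{-4}.
\]

Since $\varphi$ is concave and at most $1$, Lemma~\ref{lem:primal} gives, for every $t>0$,
\begin{equation}\label{eq:Lplus}
\Lambda_0(s)\leq p\big(\varphi(t)+\varphi'(t)(q\xi-t)\big)+\rho+10^{-4}+\sum_{y=1}^{10}d_yq^y,
\end{equation}
where $\varphi'(t)=(1+t)g(t)-1$. On the other side,
\[
\bar Z(s)-B_z(q)=\alpha_zq-\beta_zq^2,\qquad\alpha_z=r(1)-R_1(z),\quad\beta_z=R_2(z)-r(2)>0.
\]
Let $G(q)$ be the right-hand side of~\eqref{eq:Lplus} minus $\alpha_zq-\beta_zq^2$. Then $B_z(q)-Z_0(s)\leq G(q)$. The polynomial $G$ is convex on $[0,1]$, so on any interval it suffices to evaluate it at the two endpoints. The last two columns below are upper bounds on these values.

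\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Range of $q$&Measure&$z$&$\alpha_z$&$\beta_z$&$t$&$g(t)$&$G$, left&$G$, right\\\hline
$[0,0.1]$&I&1&0.130564&0.195740&0.25&1.340885&0.0048&0.0039\\
$[0.1,0.3]$&I&1.5&0.111474&0.086340&0.5&0.922911&0.0048&0.0046\\
$[0.3,0.5]$&I&2&0.097493&0.050378&1.5&0.448257&0.0040&0.0049\\
$[0.5,0.7]$&II&2&0.097493&0.050378&1.5&0.448257&0.0046&0.0050\\
$[0.7,1]$&II&3&0.078206&0.024140&2.5&0.303526&0.0059&0.0062\\\hline
\end{tabular}
\end{center}

In the first four rows, $G\leq0.005\leq0.005\,Z_0(s)$ because $Z_0(s)\geq1$. In the last row, the right-hand side of~\eqref{eq:Lplus} increases with $q$ and is below $0.0602$ at $q=1$. Hence
\[
Z_0(s)\geq\sum_{y=0}^5r(y)\,0.7^y-0.0602>1.25,
\]
and $G\leq0.0062<0.005\,Z_0(s)$. This proves the first claim, together with the upper bound on $\Lambda_0(s)$. The lower bound follows from $\Lambda_0(s)\geq\alpha_3q-\beta_3q^2$ and $\alpha_3-\beta_3>0.054$. \qed

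\end{document}
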